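\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HD}{\mathrm{dim_H}}
\newcommand{\Mis}{\mathrm{Mis}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{A short proof of the sharp dimension asymptotics\\ at the tip of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\J_c$ be the Julia set of $f_c(z)=z^2+c$. Dobbs, Graczyk and Mihalache proved that the lower limit of $(\HD(\J_c)-1)/\sqrt{|c+2|}$, as $c\to-2$ in a cusp around the real axis, is the Jaksztas constant $\Omega=\sqrt{\frac23}\frac1{\pi\log2}$. We give a short proof of their theorem, together with their asymptotic formula for Misiurewicz parameters.

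The proof uses no inducing and no pressure function. Integrating one explicit function against a conformal measure gives an exact formula for the exponent of the measure. A rescaling at the repelling fixed point reduces the formula to an elementary integral.
\end{abstract}

\section{Introduction}

\paragraph{Dimension near the Chebyshev parameter.}
The Hausdorff dimension of the Julia set $\J_c$ of $f_c(z)=z^2+c$ is real-analytic on the set of hyperbolic parameters, by Ruelle~\cite{Ru}. It is far less regular on the boundary of the Mandelbrot set $\M$. At the tip of $\M$ we have $\J_{-2}=[-2,2]$, yet Shishikura~\cite{Sh} showed that Julia sets of dimension $2$ occur for arbitrarily close parameters. One therefore asks for the lower envelope of the dimension at the tip.

Working on a problem of Yoccoz, Dobbs, Graczyk and Mihalache~\cite{DGM1} bounded $\HD(\J_c)-1$ from below by a positive multiple of $\sqrt{c+2}$ for real $c>-2$ near the tip. Jaksztas~\cite{Ja} found the asymptotics of the derivative of the dimension along rays which reach $-2$ from outside $\M$, and conjectured that the best multiple is
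$$\Omega:=\sqrt{\frac23}\,\frac1{\pi\log2}.$$
The conjecture was proved in~\cite{DGM2}.

\subparagraph{Main results.}
We give new proofs of the two theorems of~\cite{DGM2}. In all limits, $c\ne-2$.

\begin{theo}\label{theo:main}
Let $\theta>0$. As $c$ tends to $-2$ in the cusp
$$\{-2+x+iy: x\ge0,\ |y|\le x^{1+\theta}\},$$
or in $\M$, we have
$$\liminf_{c\to-2}\frac{\HD(\J_c)-1}{\sqrt{|c+2|}}=\Omega.$$
\end{theo}

Our proof of the lower bound needs only $\arg(c+2)\to0$, with no rate. Equality comes from the Misiurewicz parameters
$$\Mis_\kappa:=\{c\in\M: |f_c^n(c)|\ge\kappa\text{ for all }n\ge1\}.$$

\begin{theo}\label{theo:mis}
Fix $\kappa>0$. Along every sequence $c\to-2$ in $\Mis_\kappa$,
$$\frac{\HD(\J_c)-1}{\sqrt{c+2}}\longrightarrow\Omega.$$
\end{theo}

\paragraph{Origin of $\Omega$.}
Here is the argument in outline. Conjugate $f_c$ to the logistic map $4(1-\delta)z(1-z)$, where $c+2=6\delta-4\delta^2$. Let $m$ be a conformal measure of exponent $t$. One change of variables gives
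\begin{equation}\label{eq:intro}
(2^{t-1}-1)\int\frac{dm}{|z(1-z)|^{t/2}}
\ \ge\
\int\left(\frac1{|z-\delta|^{t/2}}-\frac1{|z|^{t/2}}\right)\frac{dm}{|1-z|^{t/2}},
\end{equation}
with equality unless $m$ has an atom at the critical point. When $\delta\to0$ and $t\to1$, the measure $m$ tends to Lebesgue measure on $[0,1]$, and the left side is asymptotic to $(t-1)\pi\log2$. The right side is determined at distance of order $|\delta|$ from the fixed point $0$. Linearization shows that $m$ looks like Lebesgue measure on that scale too. The substitution $z=\delta x$ produces a factor $|\delta|^{t/2}$ and the integral
\begin{equation}\label{eq:two}
\int_0^\infty\left(\frac1{\sqrt{|x-1|}}-\frac1{\sqrt x}\right)dx
=\lim_{R\to\infty}\left(2+2\sqrt{R-1}-2\sqrt R\right)=2.
\end{equation}
This accounts for the constant, since $\frac2{\pi\log2}\cdot\frac1{\sqrt6}=\Omega$.

\paragraph{Lower bound and critical recurrence.}
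For a general parameter we have no control of the critical orbit, and $m$ might concentrate at the critical point or near $z=\delta$. Both effects have the favourable sign in~\eqref{eq:intro}. The lower bound can therefore ignore the critical orbit. For Misiurewicz parameters there is no such concentration, and the same computation gives equality.

\paragraph{Related methods.}
The proof in~\cite{DGM2} constructs, for each parameter and each inducing depth, a repeller with infinitely many branches. It establishes uniform exponential tails, locates the branches by holomorphic motions, measures the gaps between them, and compares pressure functions and their slopes. None of these steps is needed here. Apart from Koebe's theorems, we quote two standard existence theorems for conformal measures, Facts~\ref{fact:min} and~\ref{fact:ce}. They take the place of Bowen's formula as the link with Hausdorff dimension. Each is a qualitative statement about a single map, and every estimate that involves the parameter is proved below.

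Several ingredients are borrowed. The weight $|z(1-z)|^{-1/2}$ is the classical Ulam--von Neumann density. Lemma~\ref{lem:mass} is Sullivan's estimate for expanding maps~\cite{Su}. Weak limits of conformal measures are a standard way to prove continuity of dimension, see McMullen~\cite{Mc}. The closest method is that of Jaksztas~\cite{Ja}, who treats hyperbolic parameters outside $\M$. He linearizes at the same fixed point, and rescales the Julia set with its conformal and invariant measures, in order to evaluate the thermodynamic formula for the derivative of the dimension. Our contribution is to use~\eqref{eq:intro}, which requires no hyperbolicity and gives the exponent itself.

\paragraph{Organization of the paper.}
Section~\ref{sec:init} collects elementary properties of the logistic map. Section~\ref{sec:conf} proves the formula for the exponent, and Section~\ref{sec:limits} finds the limits of its two sides. Theorems~\ref{theo:mis} and~\ref{theo:main} are deduced in Sections~\ref{sec:mis} and~\ref{sec:cusp}.

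\section{Initial estimates}\label{sec:init}

For small $\delta\in\C$, put
$$\lambda=4(1-\delta),\qquad g(z)=g_\delta(z)=\lambda z(1-z),\qquad \rho(z)=|z(1-z)|^{-1/2}.$$
The map $z\mapsto\lambda(\half-z)$ conjugates $g$ to $f_c$, where $c+2=6\delta-4\delta^2$. Thus $\delta$ is a local parameter at the tip, $\arg(c+2)\to0$ if and only if $\arg\delta\to0$, and
\begin{equation}\label{eq:param}
\Omega\sqrt{|c+2|}=\left(\frac2{\pi\log2}+o(1)\right)\sqrt{|\delta|}.
\end{equation}

Let $J$ and $K$ be the Julia set and the filled Julia set of $g$. The critical point is $\half$ and the critical value is $1-\delta$. Since $g(1-z)=g(z)$, we have $c\in\M$ if and only if $\delta\in K$. For $\delta=0$, $K=[0,1]$. Escape to infinity is an open condition in $(z,\delta)$, so $K$ lies in any given neighbourhood of $[0,1]$ once $\delta$ is small. In particular, we may assume that $|g'|\le5$ and $\rho\ge1$ on $K$.

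Our starting point is the identity
\begin{equation}\label{eq:alg}
z(1-z)\,g'(z)^2=4\,g(z)\,\bigl(1-\delta-g(z)\bigr),
\end{equation}
both sides of which equal $\lambda^2z(1-z)(1-2z)^2$. For $\delta=0$ it gives
\begin{equation}\label{eq:cheb}
\rho(g_0(z))\,|g_0'(z)|=2\rho(z),\qquad z\ne0,\half,1.
\end{equation}

\subsection{Expansion away from the critical point}

For $0<\kappa\le\frac14$, let
$$X_\kappa=\{z\in K: |g^n(z)-\half|\ge\kappa\text{ for all }n\ge0\}.$$
This forward invariant set contains $0$ and $1$. The notation $A\lesssim B$ will mean that $A\le CB$ for all small $\delta$, where $C$ depends at most on $\kappa$.

\begin{lem}\label{lem:exp}
Given $\kappa$, for all small $\delta$ we have $|(g^n)'|\ge\kappa\,(3/2)^n$ on $X_\kappa$ for every $n\ge0$.
\end{lem}

\begin{proof}
The function $\sigma=\min(\rho,1/\kappa)$ is positive and continuous on $\C$. We claim that
$$\sigma(g_0(z))\,|g_0'(z)|\ge2\sigma(z)\qquad\text{for }z\in[0,1]\setminus B(\half,\kappa).$$
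If $\rho(g_0(z))\le1/\kappa$, this follows from~\eqref{eq:cheb}. Otherwise put $s=(1-2z)^2=1-g_0(z)$. Then $s(1-s)<\kappa^2\le s/4$, so $s>3/4$ and $|g_0'(z)|=4\sqrt s>2$. As $\sigma(g_0(z))=1/\kappa\ge\sigma(z)$, the claim holds in this case too.

By compactness, $\sigma(g(z))|g'(z)|\ge\frac32\sigma(z)$ on $K\setminus B(\half,\kappa)$ for small $\delta$. Multiply these inequalities along an orbit and use $1\le\sigma\le1/\kappa$ on $K$.
\end{proof}

\subsection{Linearization at the fixed point}\label{sec:lin}

On $D=B(0,\half)$, the inverse branch of $g$ which fixes $0$ is
$$\zeta(w)=\frac{2w}{\lambda\bigl(1+\sqrt{1-4w/\lambda}\,\bigr)}.$$
It satisfies $|\zeta(w)|\le|w|/2$. Iterating $w=\lambda\zeta(w)(1-\zeta(w))$, we get
$$\lambda^n\zeta^n(w)=w\prod_{k=1}^n\bigl(1-\zeta^k(w)\bigr)^{-1}.$$
The product converges uniformly in $w$ and $\delta$. Hence, when $n\to\infty$ and $\delta\to0$ at any rates, $\lambda^n\zeta^n$ converges uniformly on $D$ to one function $\psi$, the Koenigs coordinate of $g_0$. On $[0,\half)$ the function $\psi$ is real and increasing, with $\psi(0)=0$ and $\psi(x)\ge x$.

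Fix $R>1$. For small $\delta\neq0$, let $n$ be the largest integer with $|\lambda^n\delta|\le1/(16R)$, and define
$$a=\lambda^n\delta,\qquad H=\zeta^n/\delta=\lambda^n\zeta^n/a.$$
Then $1/(80R)\le|a|\le1/(16R)$. As $\delta\to0$, we have $n\to\infty$ and $n\arg\lambda=O(|\delta|\log(1/|\delta|))\to0$. Therefore
\begin{equation}\label{eq:H}
\arg(a/\delta)\to0,\qquad H-\psi/a\to0\quad\text{uniformly on }D.
\end{equation}
The map $H$ is univalent, $H(0)=0$ and $|H'(0)|\ge16R$. By Koebe's one-quarter theorem,
\begin{equation}\label{eq:cover}
H\bigl(B(0,\tfrac14)\bigr)\supset B(0,R).
\end{equation}

\subsection{Parameters near the tip}

The next lemma is well known. For sharper forms of its first part, see~\cite{RL,DGM2}.

\begin{lem}\label{lem:par}
If $c\to-2$ in $\M$, then $\arg\delta\to0$. Moreover, $\Mis_{1/2}$ contains real parameters $c>-2$ arbitrarily close to $-2$.
\end{lem}

\begin{proof}
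Take $R=2$. By~\eqref{eq:cover}, there is $w\in B(0,\frac14)$ with $H(w)=1$. Then $w=g^n(\delta)$, so $w\in K$ when $c\in\M$, and all limit points of $w$ lie in $[0,\frac14]$. By~\eqref{eq:H}, $a-\psi(w)\to0$. Since $|a|\ge1/160$, it follows that $\arg a\to0$, and so $\arg\delta\to0$.

Now let $\delta_0>0$ be small and choose $k$ with $2^{-k}<\delta_0$. The continuous real function $\delta\mapsto\delta-\zeta^k(1/\lambda)$ is negative at $0$ and positive at $\delta_0$. At a zero of this function, the orbit of $\delta$ stays in $(0,1/\lambda]$ until it lands on the fixed point $g(1/\lambda)=1-1/\lambda$. Hence $c\in\M$ and $|f_c^j(c)|\ge\lambda/2-1\ge\half$ for all $j\ge1$.
\end{proof}

\section{Conformal measures}\label{sec:conf}

\begin{defi}
Let $t>0$. A Borel probability measure $m$ on the Julia set of a polynomial $f$ is \emph{$t$-conformal} if
$$m(f(A))=\int_A|f'|^t\,dm$$
for every Borel set $A$ on which $f$ is injective.
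\end{defi}

We use the following two results. Both are unaffected by affine conjugacy.

\begin{fact}[Denker--Urba\'nski~\cite{DU}, Przytycki~\cite{Pr}]\label{fact:min}
Every $f_c$ has a $t$-conformal measure for some $t\le\HD(\J_c)$.
\end{fact}

Indeed, for any rational map the least exponent of a conformal measure is the hyperbolic dimension of the Julia set. See also~\cite[Chapter~12]{PU} and~\cite{Mc}. Those sources use the spherical metric; one passes to the Euclidean metric by multiplying the measure by $(1+|z|^2)^t$ and normalizing.

\begin{fact}[Graczyk--Smirnov~{\cite[Theorems 2 and 7]{GS}}]\label{fact:ce}
Suppose that $c\in\M$ and that $|(f_c^n)'(c)|\ge C\Lambda^n$ for some $C>0$, $\Lambda>1$ and all $n$. Then $f_c$ has a non-atomic $t$-conformal measure with $t=\HD(\J_c)$.
\end{fact}

The absence of parabolic cycles, assumed in~\cite{GS}, is automatic here because the critical point lies in $\J_c$. We apply Fact~\ref{fact:ce} only to maps with a non-recurrent critical point, a case which goes back to Urba\'nski~\cite{Ur}. For Theorem~\ref{theo:main}, the preperiodic case~\cite{Mc} is enough.

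\medskip
From now on, $m$ is a $t$-conformal measure for $g$ with $t\le2$, and $\delta$ is small, possibly zero. The set $\C\setminus\{\half\}$ splits into two Borel halves which are exchanged by $z\mapsto1-z$, and $g$ maps each bijectively onto $\C\setminus\{1-\delta\}$. The function $|g'|$ is symmetric and vanishes at $\half$. Conformality is therefore equivalent to the two conditions
\begin{equation}\label{eq:conf}
m\text{ is invariant under }z\mapsto1-z,\qquad g_*\bigl(|g'|^t\,m\bigr)=2m.
\end{equation}
Comparing total masses gives $2\le5^t$, so $t\ge2/5$.

\subsection{Mass of discs}

\begin{lem}\label{lem:mass}
For all $z_0\in X_\kappa$ and $r>0$,
$$m(B(z_0,r))\lesssim r^t,\qquad\int_{B(z_0,r)}|z-z_0|^{-t/2}\,dm\lesssim r^{t/2}.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exp}, there is $N=N(\kappa)$ such that $G=g^N$ satisfies $3\le|G'|\le5^N$ on $X_\kappa$. Choose $\eta=\eta(\kappa)>0$ so that $|G'-G'(z)|\le1$ on $B(z,\eta)$ for every $z\in X_\kappa$. Then $G$ is univalent on $B(z,\eta)$, and the image contains $B(G(z),\eta)$.

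Composing the local inverses, we obtain for each $k\geq 0$ a univalent branch $F$ of $G^{-k}$ on $B(G^k(z_0),\eta)$ which sends the centre to $z_0$. Put $d_k=|(G^k)'(z_0)|^{-1}$. By Koebe's theorems, $|F'|\le12d_k$ on the concentric disc of radius $\eta/2$, and the image of this disc contains $B(z_0,\eta d_k/8)$. Conformality gives
$$m\bigl(B(z_0,\eta d_k/8)\bigr)\le(12d_k)^t.$$
Since $d_0=1$ and $5^{-N}\le d_{k+1}/d_k\le1/3$, the first estimate follows. In particular, $z_0$ is not an atom. The annulus $2^{-j-1}r\le|z-z_0|<2^{-j}r$ contributes $\lesssim(2^{-j}r)^{t/2}$ to the integral. Sum over $j\ge0$, using $t\ge2/5$.
\end{proof}

\subsection{A formula for the exponent}

Define
$$Z=\int\rho^t\,dm,\qquad E=\int u\,dm,\qquad
u(z)=\frac{|z-\delta|^{-t/2}-|z|^{-t/2}}{|1-z|^{t/2}}.$$
We have $Z\ge1$, and Lemma~\ref{lem:mass} at the points $0$ and $1$ shows that $Z\lesssim1$. By the mean value theorem,
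\begin{equation}\label{eq:tail}
|u(z)|\le4\,|\delta/z|\,\rho(z)^t\qquad\text{for }|z|\ge2|\delta|.
\end{equation}

\begin{prop}\label{prop:id}
The function $u$ is $m$-integrable, and
$$(2^{t-1}-1)\,Z=E+2^{2t-1}\,m(\{\half\}).$$
\end{prop}

\begin{proof}
Let $\phi(w)=|w(1-\delta-w)|^{-t/2}$. By~\eqref{eq:alg}, $\phi(g(z))\,|g'(z)|^t=2^t\rho(z)^t$ for $z\ne0,\half,1$. The measure $m$ does not charge $0$ or $1$, and $|g'|^tm$ does not charge $\half$. The two parts of~\eqref{eq:conf} now give
$$2^{t-1}\int_{z\ne1/2}\rho^t\,dm=\int\phi\,dm=\int\phi(1-z)\,dm=\int(\rho^t+u)\,dm.$$
As $\rho(\half)=2$, the left side is $2^{t-1}Z-2^{2t-1}m(\{\half\})$.
\end{proof}

\section{Limits at the tip}\label{sec:limits}

In this section we consider a sequence of triples $(\delta,t,m)$ as above, with the index omitted, such that
\begin{equation}\label{eq:hyp}
0\ne\delta\to0,\qquad\arg\delta\to0,\qquad\limsup t\le1.
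\end{equation}

\subsection{The unit scale}

\begin{lem}\label{lem:unit}
Under~\eqref{eq:hyp}, $t\to1$, $m$ converges weakly to Lebesgue measure on $[0,1]$, and $Z\to\pi$.
\end{lem}

\begin{proof}
Take any subsequence along which $t\to t_0\in[\frac25,1]$ and $m\to m_0$ weakly. Then $m_0$ is a probability measure on $[0,1]$. Since $|g'|^t\to|g_0'|^{t_0}$ locally uniformly, \eqref{eq:conf} passes to the limit, and $m_0$ is $t_0$-conformal for $g_0$. Apply Proposition~\ref{prop:id} to $m_0$. Here $E=0$ and $t_0\le1$, which forces $t_0=1$ and $m_0(\{\half\})=0$.

By~\eqref{eq:cheb} and~\eqref{eq:conf}, the finite measure $\nu=\rho\,m_0$ is $g_0$-invariant: for continuous $\phi$,
$$\int\phi\circ g_0\,d\nu=\frac12\int\bigl((\phi\rho)\circ g_0\bigr)\,|g_0'|\,dm_0=\int\phi\,d\nu.$$
Write $z=\sin^2(\alpha/2)$ with $\alpha\in[0,\pi]$, so that $g_0(z)=\sin^2\alpha$, and let $b_k=\int\cos k\alpha\,d\nu$. Invariance gives $b_{2k}=b_k$. The symmetry $z\mapsto1-z$ is $\alpha\mapsto\pi-\alpha$, and it gives $b_k=0$ for odd $k$. Hence $b_k=0$ for all $k\ge1$, and $\nu$ is a multiple of $d\alpha=\rho(z)\,dz$. Thus $m_0$ is Lebesgue measure on $[0,1]$.

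Finally, for small $r$, the discs $B(0,r)$ and $B(1,r)$ contribute $\lesssim r^{1/5}$ to $Z$, by Lemma~\ref{lem:mass}. Weak convergence therefore gives $Z\to\int_0^1\rho(x)\,dx=\pi$.
\end{proof}

\subsection{The scale $|\delta|$}

\begin{lem}\label{lem:small}
Under~\eqref{eq:hyp}, the measures $\mu(A):=|\delta|^{-t}m(\delta A)$ satisfy
$$\int\phi\,d\mu\longrightarrow\int_0^\infty\phi(x)\,dx$$
for every continuous function $\phi$ on $\C$ with compact support.
\end{lem}

\begin{proof}
Choose $R>1$ so that $\phi$ is supported in $B(0,R)$, and take $n$, $a$ and $H$ from \S\ref{sec:lin}. By~\eqref{eq:cover} and conformality, the substitution $z=\zeta^n(w)$ gives
$$\int\phi\,d\mu=|\delta|^{-t}\int\phi(z/\delta)\,dm(z)=\int_D\phi(H(w))\,|H'(w)|^t\,dm(w).$$
The last integrand vanishes outside $B(0,\frac14)$. By~\eqref{eq:H} and $\arg\delta\to0$, every subsequence has a further subsequence along which $a\to a_0>0$ and $H\to H_0=\psi/a_0$. The integrands then converge uniformly. By Lemma~\ref{lem:unit}, the integrals tend to
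$$\int_0^{1/4}\phi(H_0(x))\,H_0'(x)\,dx=\int_0^\infty\phi(x)\,dx,$$
because $H_0$ increases from $H_0(0)=0$ to $H_0(\frac14)\ge4R$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{prop:E}
Under~\eqref{eq:hyp},
$$\liminf|\delta|^{-t/2}E\ge2.$$
If in addition $\delta\in X_\kappa$ for a fixed $\kappa$, then $|\delta|^{-t/2}E\to2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unit}, we may assume that $\half\le t\le\frac32$. Fix $0<\eta<\half$ and let
$$A=\{x\in\C:\eta\le|x|\le1/\eta,\ |x-1|\ge\eta\}.$$
Then
$$|\delta|^{-t/2}\int_{\delta A}u\,dm=\int_A\frac{|x-1|^{-t/2}-|x|^{-t/2}}{|1-\delta x|^{t/2}}\,d\mu(x).$$
The integrand on the right converges uniformly on $A$, and $\partial A$ meets the real line in a finite set. By Lemma~\ref{lem:small}, the right side tends to
$$I(\eta)=\int_{A\cap[0,\infty)}\bigl(|x-1|^{-1/2}-x^{-1/2}\bigr)\,dx.$$
By~\eqref{eq:two}, $I(\eta)\to2$ as $\eta\to0$. The complement of $\delta A$ consists of three regions.
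\begin{itemize}
\item On $|z|<\eta|\delta|$ we have $|u|\lesssim|z|^{-t/2}$. By Lemma~\ref{lem:mass} at $0$, the integral of $|u|$ over this disc is $\lesssim(\eta|\delta|)^{t/2}$.

\item On $|z|>|\delta|/\eta$ we use~\eqref{eq:tail}. The integral of $|u|$ over $|z|>\half$ is at most $8|\delta|Z$. Within $|z|\le\half$, the annulus $r<|z|\le2r$ contributes $\lesssim|\delta|\,r^{t/2-1}$, by Lemma~\ref{lem:mass} at $0$. Summing over $r=2^j|\delta|/\eta$, $j\ge0$, bounds the total by a constant times $|\delta|+\eta^{1-t/2}|\delta|^{t/2}$.

\item On $|z-\delta|<\eta|\delta|$ we have $0<u\lesssim|z-\delta|^{-t/2}$. The integral $E_*$ of $u$ over this disc is thus non-negative. If $\delta\in X_\kappa$, then $E_*\lesssim(\eta|\delta|)^{t/2}$, by Lemma~\ref{lem:mass} at $\delta$.
\end{itemize}
Altogether,
$$|\delta|^{-t/2}E=I(\eta)+O(\eta^{1/4})+o(1)+|\delta|^{-t/2}E_*.$$
The last term is always non-negative, and it is $O(\eta^{1/4})$ when $\delta\in X_\kappa$. Let $\delta\to0$ and then $\eta\to0$.
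\end{proof}

\section{Misiurewicz parameters}\label{sec:mis}

We prove Theorem~\ref{theo:mis}. Let $c\to-2$ in $\Mis_\kappa$. By Lemma~\ref{lem:par}, $\arg\delta\to0$. For $n\ge1$,
$$|g^n(\delta)-\half|=|f_c^n(c)|/|\lambda|,\qquad|(g^n)'(\delta)|=|(f_c^n)'(c)|.$$
The first equality shows that $\delta\in X_{\kappa'}$, where $\kappa'=\min(\kappa/5,1/4)$. The second, together with Lemma~\ref{lem:exp}, shows that Fact~\ref{fact:ce} applies. Let $m$ be a non-atomic conformal measure of exponent $t=\HD(\J_c)$. Proposition~\ref{prop:id} becomes
\begin{equation}\label{eq:exact}
(2^{t-1}-1)\,Z=E.
\end{equation}

We first check that $t\to1$. Put $r=\sqrt{|\delta|}$. By Lemma~\ref{lem:mass} at $0$ and at $\delta$, the integral of $|u|$ over $B(0,r)\subset B(\delta,2r)$ is $\lesssim r^{1/5}$. By~\eqref{eq:tail}, its integral over the complement is at most $4rZ$. So $E\to0$. Since $Z\ge1$, \eqref{eq:exact} gives $t\to1$.

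Hypothesis~\eqref{eq:hyp} now holds. Lemma~\ref{lem:unit} and Proposition~\ref{prop:E} turn~\eqref{eq:exact} into
$$t-1=\left(\frac2{\pi\log2}+o(1)\right)|\delta|^{t/2}.$$
In particular $t>1$ eventually, and then $t-1\lesssim\sqrt{|\delta|}$. Hence $(t-1)\log|\delta|\to0$, that is, $|\delta|^{t/2}=(1+o(1))\sqrt{|\delta|}$. In view of~\eqref{eq:param} and $\arg(c+2)\to0$, Theorem~\ref{theo:mis} follows.\qed

\section{Dimension in the cusp}\label{sec:cusp}

We prove Theorem~\ref{theo:main}. Along any sequence $c\to-2$ in the cusp, $\arg(c+2)\to0$. The same is true in $\M$, by Lemma~\ref{lem:par}. Consider then any sequence $c\to-2$ with $\arg(c+2)\to0$, and suppose that the lower limit in the theorem is less than $\Omega$ along it. By~\eqref{eq:param}, there is a constant $0<\omega<2/(\pi\log2)$ such that, on a subsequence,
$$\HD(\J_c)\le1+\omega\sqrt{|\delta|}.$$
Fact~\ref{fact:min} provides $t$-conformal measures with $t-1\le\omega\sqrt{|\delta|}$. Thus~\eqref{eq:hyp} holds, and
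$$|\delta|^{t/2}\ge\sqrt{|\delta|}\;|\delta|^{\omega\sqrt{|\delta|}/2}=(1-o(1))\sqrt{|\delta|}.$$
Lemma~\ref{lem:unit}, Proposition~\ref{prop:id} and Proposition~\ref{prop:E} give, in turn,
$$(t-1)(\pi\log2+o(1))=(2^{t-1}-1)\,Z\ \ge\ E\ \ge\ (2-o(1))\sqrt{|\delta|}.$$
It follows that $\omega\ge2/(\pi\log2)$, a contradiction. The lower limit is therefore at least $\Omega$.

The real parameters in $\Mis_{1/2}$ given by Lemma~\ref{lem:par} belong to $\M$ and to every cusp. Along them the quotient tends to $\Omega$, by Theorem~\ref{theo:mis}. This proves Theorem~\ref{theo:main}.\qed

\begin{thebibliography}{99}

\bibitem{DU} M.~Denker and M.~Urba\'nski. On Sullivan's conformal measures for rational maps of the Riemann sphere. \emph{Nonlinearity} 4 (1991), 365--384.

\bibitem{DGM1} N.~Dobbs, J.~Graczyk and N.~Mihalache. Hausdorff dimension of Julia sets in the logistic family. \emph{Comm. Math. Phys.} 399 (2023). arXiv:2007.07661.

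\bibitem{DGM2} N.~Dobbs, J.~Graczyk and N.~Mihalache. Precise asymptotics at the tip of the Mandelbrot set. arXiv:2607.29326, 2026.

\bibitem{GS} J.~Graczyk and S.~Smirnov. Non-uniform hyperbolicity in complex dynamics. \emph{Invent. Math.} 175 (2009), 335--415. Theorem numbers refer to arXiv:0810.2309.

\bibitem{Ja} L.~Jaksztas. On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at $-2$. \emph{Adv. Math.} 433 (2023). arXiv:2301.04519.

\bibitem{Mc} C.~T. McMullen. Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps. \emph{Comment. Math. Helv.} 75 (2000), 535--593.

\bibitem{Pr} F.~Przytycki. Lyapunov characteristic exponents are nonnegative. \emph{Proc. Amer. Math. Soc.} 119 (1993), 309--317.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski. \emph{Conformal Fractals: Ergodic Theory Methods}. London Math. Soc. Lecture Note Ser. 371, Cambridge University Press, 2010.

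\bibitem{RL} J.~Rivera-Letelier. On the continuity of Hausdorff dimension of Julia sets and similarity between the Mandelbrot set and Julia sets. \emph{Fund. Math.} 170 (2001), 287--317.

\bibitem{Ru} D.~Ruelle. Repellers for real analytic maps. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 99--107.

\bibitem{Sh} M.~Shishikura. The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets. \emph{Ann. of Math.} 147 (1998), 225--267.

\bibitem{Su} D.~Sullivan. Conformal dynamical systems. In \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem{Ur} M.~Urba\'nski. Rational functions with no recurrent critical points. \emph{Ergodic Theory Dynam. Systems} 14 (1994), 391--414.

\end{thebibliography}

\end{document}
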